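# When the cluster variational method can be made gauge free: arbitrary regions, alphabets and hard constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized Belief Propagation (GBP) solves the Cluster Variational Method (CVM) by passing messages, but different messages can give the same beliefs. Domínguez, Lage-Castellanos, Mulet and Ricci-Tersenghi removed this gauge freedom for binary variables without hard constraints, assuming that certain matrices are nonsingular. We determine when it can be removed in general.

First, we compute their determinants. Their scheme is gauge free exactly when the Möbius function of the regions never vanishes, and their conjectured list of failures is incomplete. A different rule works for all regions and finite alphabets, with an undamped update that converges at high temperature.

Second, we allow hard constraints, and identify the remaining gauge with the linear dependencies among local conservation laws. On $\mathbb Z^d$, whenever any local rule fixes it, a linear local rule does. For periodic constraints this happens if and only if an explicit polynomial matrix has constant rank.

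We apply the theory to the plaquette-CVM with nearest-neighbor constraints, where the only obstruction is a height function. Proper $q$-colorings are gauge free for $q\ge4$, while for $q=3$ no local rule fixes the gauge in any dimension $d\ge2$.

## I. Introduction

The Bethe approximation describes spin models on tree-like graphs well, but it ignores the short loops of finite dimensional lattices. Kikuchi's CVM [1] treats such loops exactly inside a chosen set of regions, and GBP [2] finds its stationary points by local exchanges of messages. The models of interest go well beyond Ising spins. Potts models have larger alphabets, while lattice gases, colorings, dimers and codes forbid some configurations altogether.

The usual Parent-to-Child messages are redundant. This gauge invariance can harm convergence and complicates average case calculations [3]. In Refs. [3–6] it is reduced by deleting or freezing selected messages.

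Domínguez et al. [7] proposed a systematic alternative for binary variables, maximal messages with moment matching (4M-CVM). Their proof assumes that a family of matrices $G$ is nonsingular. On the basis of random trials, they suggest that $G$ is singular only when a counting number vanishes, a row vanishes, or two rows coincide. They leave Potts variables open and do not consider hard constraints.

We decide when the gauge can be removed, in three steps:

1. We define **reduced fields** for an arbitrary CVM and compute their gauge transformations (Theorem 1). Without hard constraints there are none. This gives the exact domain of validity of 4M-CVM (Theorem 2) and a convergent update (Theorem 3).
2. We show that any **local gauge fixing** on $\mathbb Z^d$ can be replaced by a linear one, even in disordered systems (Theorem 4).
3. For periodic constraints we give a **necessary and sufficient condition** for a local gauge-free scheme to exist (Theorem 5).

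The closest later work is Peltre's homological description of GBP [8]. For positive weights it contains our Lemma 1, and the fields of Eq. (3) occur in the proof of Theorem 2 of his first paper. In that case our Theorem 1 adds only their uniqueness. His argument rests on the classical interaction decomposition, whose existence is characterized in Ref. [9]. Hard constraints can destroy this decomposition, and most of our work concerns what happens then. One can also avoid messages and solve directly for correlation functions [10, 11], which does not address whether a local message representation exists.

Theorems 4 and 5 have relatives outside statistical mechanics. Fornasini and Valcher [12] relate extension properties of translation-invariant linear systems to primeness of polynomial matrices. Poirier and Salo [13] characterize translation-invariant retracts of full shifts. Our rules need be neither linear nor translation invariant.

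Sec. II fixes the notation and Sec. III states the general results. Sec. IV classifies nearest-neighbor constraints at the plaquette level (Theorem 6). The proofs are in the appendices.

## II. Cluster Variational Method

Each variable $x_i$ takes values in a finite alphabet. The Hamiltonian is a sum of local interactions, which may equal $+\infty$. The regions form a family $R$ of nonempty finite sets of variables, closed under nonempty intersections, and every interaction lies in some region. The energy $E_r$ is the sum of the interactions inside $r$.

We write $a\le r$ for inclusion, and $[\,\cdot\,]$ for the indicator of a statement. The counting numbers and the Möbius function are defined by $\mu(a,a)=1$ and

$$\sum_{p\ge r}c_p=1,\qquad \sum_{a\le t\le p}\mu(a,t)=\sum_{a\le t\le p}\mu(t,p)=0\quad(a<p).$$

Counting numbers may vanish. Systems are finite until Sec. III D.

The set $\Omega_r$ of *allowed* configurations of $r$ is obtained by pruning. Start from the configurations of finite energy. Repeatedly delete any that has no remaining extension to some larger region, or that has a deleted restriction. Consistent distributions of finite energy give no weight to what is deleted. We assume that each $\Omega_r$ is nonempty, so the restrictions $\Omega_p\to\Omega_a$ are onto.

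Let $F_r$ be the space of real functions on $\Omega_r$, modulo constants. For $a\le p$ we regard $F_a$ as a subspace of $F_p$.

### A. Variational approach and message passing

Beliefs $b_r$ are strictly positive distributions on $\Omega_r$. They are *consistent* if the marginal $b_{p\to a}$ of $b_p$ on $a$ equals $b_a$ for all $a<p$. The CVM looks for the stationary points, among consistent beliefs, of

$$\beta F_{\rm CVM}=\sum_r c_r\sum_{x_r\in\Omega_r}b_r(x_r)\,\theta_r(x_r),\qquad \theta_r=\log b_r+\beta E_r .$$

We use logarithmic messages $m_{p\to a}\in F_a$, one for each pair $a<p$. A message enters the regions that contain its receiver but not its sender:

$$b_r\propto e^{-\beta E_r+(\Phi m)_r},\qquad (\Phi m)_r=\sum_{a<p}\big([a\le r]-[p\le r]\big)\,m_{p\to a}.\tag{1}$$

Parent-to-Child GBP is the case in which only direct parents send messages. The sum in (1) telescopes, so any $m_{p\to a}$ is equivalent to the same function sent down a chain of parents.

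**Lemma 1.** *Consistent beliefs are stationary if and only if they have the form (1).*

A *gauge transformation* is an element of $\ker\Phi$. A set of messages is *gauge free* if $\Phi$ is injective on it.

## III. Gauge-free CVM: reduced fields and locality

### A. Reduced fields

We carry the moment matching idea of Ref. [7] over to general $\Omega_r$, but we insert the fields according to (1).

**Definition 1 (Reduced fields).** Let $F_a^-=\sum_{t<a}F_t$. Let $W_a$ be its orthogonal complement in $F_a$, for the covariance under the uniform distribution on $\Omega_a$. Reduced fields are messages $u_{p\to a}\in W_a$. Their gauge transformations form a space $\mathcal G$.

**Definition 2 (Conservation laws).** The conservation laws of a region $p$ form the space

$$K_p=\Big\{(k_a)_{a<p}:\ k_a\in W_a,\ \ \sum_{a<p}k_a\ \text{ is constant on }\Omega_p\Big\}.$$

Call a value of $x_i$ *safe* if substituting it in an allowed configuration always gives an allowed configuration. Without hard constraints every value is safe.

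**Theorem 1.** *For any regions, alphabets and hard constraints:*

*(a) Reduced fields produce the same beliefs as general messages, and hence all stationary points.*

*(b) They form a gauge transformation if and only if*

$$(u_{p\to a})_{a<p}\in K_p\ \text{ for all }p,\qquad (Cu)_a:=\sum_{p>a}u_{p\to a}=0\ \text{ for all }a.\tag{2}$$

*(c) If every $K_p$ vanishes, then $F_t=\bigoplus_{a\le t}W_a$ and the fields are gauge free. Writing $\theta_{t,a}$ for the $W_a$ component of $\theta_t$,*

$$u_{p\to a}=-\sum_{a\le t\le p}\mu(t,p)\,\theta_{t,a}.\tag{3}$$

*This holds whenever each variable has a safe value.*

Thus $\mathcal G$ is the kernel of $C:\bigoplus_pK_p\to\bigoplus_aW_a$. It records the linear dependencies among the conservation laws of different regions. In case (c) the number of fields equals the dimension of the image of $\Phi$, so none can be spared.

### B. When maximal messages are gauge free

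Take spins $s_i=\pm1$ without hard constraints, and write $s_I=\prod_{i\in I}s_i$. Then $W_a$ is spanned by the $s_I$ for which $a$ is the smallest region containing $I$.

The 4M-CVM uses fields $U_{p\to a}\in W_a$, and inserts $U_{p\to a}$ in the belief of $r$ when $p\cap r=a$. The matrices left undecided in Appendix C of Ref. [7] are

$$(G_a)_{p,r}=c_r\,[p\cap r=a],\qquad p,r>a .$$

**Theorem 2.** *(a) For every region $a$,*

$$\det G_a=c_a\prod_{t>a}c_t\,\mu(a,t).$$

*(b) The gauge transformations of 4M-CVM form a space of dimension $\sum\dim W_a$, summed over the pairs $a<t$ with $\mu(a,t)=0$. Hence 4M-CVM is gauge free if and only if there is no such pair. It is then a linear reparametrization of the reduced fields.*

*(c) If $\mu(a,t)=0$, there is a model with a single interaction whose exact marginals are a stationary point of the CVM but are not produced by any 4M fields.*

The failure occurs in standard approximations. If the maximal regions are the $n\times n$ squares of the square lattice with $n\ge3$, then $\mu(a,t)=0$ when $t$ is a row of three sites and $a$ is one of its ends.

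It can also occur without any of the defects listed in Ref. [7]. Take nine spins $0,1,\dots,4,1',\dots,4'$ and the maximal regions

$$M_0=\{0,1',2',3',4'\},\qquad M_i=\{0,i'\}\cup\big(\{1,2,3,4\}\setminus\{i\}\big),\quad i=1,\dots,4.$$

Their intersections are the six triples $\{0,i,j\}$, the four pairs $\{0,i\}$, the four pairs $\{0,i'\}$, and $\{0\}$. The respective counting numbers are $-1$, $1$, $-1$ and $2$, so none vanishes.

Each $M_i$ with $i\ge1$ contains four pairs and three triples. Therefore $\mu(\{0\},M_i)=-(1-4+3)=0$, and $G_{\{0\}}$ is singular. Row $p$ of this matrix vanishes in the column of a pair exactly when $p$ contains that pair. Every $p>\{0\}$ is the union of its pairs, and no $p$ contains all eight. So the rows are nonzero and distinct. All the other $G_a$ are nonsingular by Theorem 2(a).

### C. Message passing

Ref. [7] leaves the choice of update open. Formula (3) suggests one. Let $\pi_a:F_a\to W_a$ be the orthogonal projection, and update all fields in parallel by

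$$u_{p\to a}\ \longleftarrow\ u_{p\to a}+\sum_{a\le t\le p}\mu(t,p)\,\pi_a\log b_{t\to a},\tag{4}$$

where $b_{a\to a}=b_a$. For Bethe regions of a pairwise model without hard constraints, this is ordinary belief propagation.

Put $\|f\|=\max f-\min f$, and let $\|u\|$ be the largest norm of a field. Let $M\ge1$ bound the number of fields entering one belief, and also bound $\|\pi_a\|\sum_{a\le t\le p}|\mu(t,p)|$ for all $a<p$. On a lattice, $M$ does not grow with the system.

**Theorem 3.** *Reduced fields are a fixed point of (4) if and only if their beliefs are consistent. If there are no hard constraints and $\epsilon=\beta\max_r\|E_r\|\le1/(3M^4)$, then iteration from $u=0$ converges to a fixed point, and the distance to it is at least halved at each step.*

Peltre [14] proposed a different Möbius-weighted update, and left open in that paper whether its fixed points are always consistent.

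### D. When the gauge can be fixed locally

On a finite system, Gaussian elimination always removes $\mathcal G$. The remaining fields may then depend on data from the whole system, so the real question is whether the gauge can be fixed locally.

Place each region at a point of $\mathbb Z^d$, with finitely many regions per point and nested regions at bounded distance. Distances are in the maximum norm, and the system may now be infinite. Let $u(y)$ collect the fields sent by the regions at $y$. Eqs. (1) and (2) involve only finite sums, so Theorem 1(b) still describes $\mathcal G$.

**Definition 3 (Local gauge fixing).** A gauge fixing of range $\ell$ is a map $\Gamma$ on field configurations such that:

- $\Gamma(u)-u\in\mathcal G$ for all $u$;
- $\Gamma(u+g)=\Gamma(u)$ for all $g\in\mathcal G$;
- $\Gamma(u)(y)$ depends only on the fields within distance $\ell$ of $y$.

We do not ask $\Gamma$ to be linear, continuous or translation invariant. Any rule that reads the messages off nearby beliefs defines such a map.

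Reduced fields and Parent-to-Child messages can be converted into each other by finite-range linear maps that preserve the beliefs (Sec. II A and Appendix A). The existence of a local gauge fixing is therefore the same question for both.

**Theorem 4.** *If a gauge fixing of range $\ell\ge1$ exists, then a linear one of range at most $3(d+1)^3\ell$ exists.*

On a finite instance, finding a linear gauge fixing of given range is a linear system of equations. The best range achievable by any rule can thus be computed up to a factor that depends only on $d$.

Now suppose that the regions and the sets $\Omega_r$ are invariant under $\mathbb Z^d$. The finite couplings may still be random, since $\Phi$ does not depend on them. On Bloch waves $u(y)=z^yu(0)$, with $z\in(\mathbb C^*)^d$, the map $C$ acts as a finite matrix $C(z)$ of Laurent polynomials.

**Theorem 5.** *For periodic constraints the following are equivalent.*

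*(i) There is a gauge fixing of finite range.*

*(ii) The rank of $C(z)$ is the same for all $z\in(\mathbb C^*)^d$.*

*(iii) There are translation-invariant linear maps $A$ and $S$ of finite range, with $A$ acting on a fixed number of real fields per lattice point, such that*

$$S\Phi A=1,\qquad \Phi AS\Phi=\Phi .$$

Condition (iii) is a gauge-free scheme in the strongest sense. Unconstrained fields $v$ produce every belief of the form (1) exactly once through $u=Av$, and are recovered locally as $v=S\theta$. The same maps work on periodic boxes.

As an example, take close-packed dimers with occupation numbers $n_e$. The regions are the single edges and the stars of edges around a vertex. Each star has one conservation law, $\sum_e n_e=1$.

- On the square lattice, $C(z)=(1+z_1,\,1+z_2)^T$ vanishes at $z=(-1,-1)$. No local gauge fixing exists, even at this Bethe level.
- On the triangular lattice, $C(z)=(1+z_1,\,1+z_2,\,1+z_1z_2)^T$ never vanishes, so (iii) holds.

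## IV. Plaquette-CVM in $d$ dimensions

Let the regions be the plaquettes $P$, links $L$ and sites $i$ of the hypercubic lattice, with $d\ge2$. Here $\mu(i,L)=\mu(L,P)=-1$ and $\mu(i,P)=1$.

### A. Ising and Potts models

For $q$-state Potts variables at positive temperature, each link and plaquette sends $q-1$ fields to each of its sites. Each plaquette also sends $(q-1)^2$ fields to each of its links. These fields are gauge free by Theorem 1. With $L,L'$ the two links of $P$ at $i$, the increments in (4) are

$$\Delta u_{L\to i}=\log\frac{b_{L\to i}}{b_i},\qquad \Delta u_{P\to i}=\log\frac{b_{P\to i}\,b_i}{b_{L\to i}\,b_{L'\to i}},\qquad \Delta u_{P\to L}=\pi_L\log\frac{b_{P\to L}}{b_L}.$$

The counting numbers $1$, $3-2d$ and $2d^2-4d+1$ are odd, hence nonzero. For Ising spins, Theorem 2 therefore proves in every dimension the nonsingularity assumed in Ref. [7].

### B. Nearest-neighbor hard constraints

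Let $H$ be a graph on the alphabet, with loops allowed, and require neighboring sites to carry values adjacent in $H$. We assume that $H$ is connected and not bipartite. Equivalently, it has an edge and any two values are joined by a walk of even length.

Call a function $f(\sigma,\tau)$ on ordered adjacent pairs *closed* if

$$f(\sigma,\tau)-f(\sigma',\tau)+f(\sigma',\tau')-f(\sigma,\tau')=0\tag{5}$$

whenever all four pairs are adjacent. Call it *trivial* if it is a function of $\sigma$ plus a function of $\tau$. Let $\kappa$ be the dimension of the closed functions modulo the trivial ones.

Used as the increment from an even site to an odd neighbor, a closed function sums to zero around each plaquette. So $\kappa$ counts the independent real height functions of the model. Such heights are familiar for 3-colorings and for graphs without four-cycles [15].

Place each plaquette at its lowest corner. A *2-cycle* is an assignment of coefficients to oriented plaquettes whose boundary vanishes on every link.

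**Theorem 6.** *The space $\mathcal G$ consists of the 2-cycles with coefficients in $\mathbb R^\kappa$. If $\kappa=0$, the reduced fields are gauge free and are given by (3). If $\kappa>0$, then:*

*(a) on $\mathbb Z^d$ there is no gauge fixing of finite range;*

*(b) on the torus of side $2n\ge4$, every gauge fixing has range at least $n$, the diameter of the torus;*

*(c) for $d\ge3$, in the box $\{-n,\dots,n\}^d$ with free boundaries, every gauge fixing has range at least $n/2$.*

Part (c) shows that the obstruction does not come only from modes that wind around a torus. For $d\ge3$ each elementary cube carries a gauge transformation, and these cannot be fixed locally.

Consider proper $q$-colorings, the ground states of the Potts antiferromagnet.

For $q=3$, condition (5) is empty, since a nondegenerate instance needs four colors. There are six adjacent pairs and five independent trivial functions, so $\kappa=1$.

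For $q\ge4$, condition (5) says that $\delta(\sigma,\sigma')=f(\sigma,\tau)-f(\sigma',\tau)$ does not depend on $\tau$. Any three colors leave a fourth available, so $\delta(\sigma,\sigma')+\delta(\sigma',\sigma'')=\delta(\sigma,\sigma'')$. Hence $\delta(\sigma,\sigma')=h(\sigma)-h(\sigma')$ for some $h$. Then $f(\sigma,\tau)-h(\sigma)$ depends only on $\tau$, and $\kappa=0$.

| Model | $\kappa$ | Plaquette-CVM, $d\ge2$ |
|---|---|---|
| Ising and Potts, $T>0$ | 0 | gauge free |
| Hard-core and Widom–Rowlinson gases | 0 | gauge free |
| $q$-colorings, $q\ge4$ | 0 | gauge free |
| 3-colorings | 1 | no local gauge fixing |

## V. Conclusions

Without hard constraints, every CVM has a gauge-free message representation with an explicit inverse and an explicit update. Maximal messages give such a representation exactly when the Möbius function of the regions never vanishes.

With hard constraints, the gauge that survives comes from conservation laws. Nonlinear rules do not help to remove it locally, and for periodic constraints a rank condition decides whether it can be removed. For models as simple as 3-colorings it cannot.

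The convergence bound in Theorem 3 is conservative, and we make no claim about convergence near critical points. We have also not considered stationary points at which a belief vanishes on an allowed configuration.

## Appendix A: Reduced fields represent all stationary points

Following Ref. [8], define

$$(\partial m)_r=\sum_{p>r}m_{p\to r}-\sum_{a<r}m_{r\to a}\in F_r .$$

Summation and Möbius inversion give

$$(\Phi m)_r=\sum_{t\le r}(\partial m)_t,\qquad (\partial m)_p=\sum_{t\le p}\mu(t,p)\,(\Phi m)_t .\tag{A1}$$

In particular $\ker\Phi=\ker\partial$.

### 1. Stationarity (Lemma 1)

A variation $\delta b_r$ sums to zero, so it is a linear form on $F_r$. We have

$$\sum_r\delta b_r\cdot(\partial m)_r=\sum_{a<p}(\delta b_a-\delta b_{p\to a})\cdot m_{p\to a}.$$

The variations that preserve consistency are therefore those that annihilate $\operatorname{Im}\partial$. Since $\beta\,\delta F_{\rm CVM}=\sum_rc_r\,\delta b_r\cdot\theta_r$, stationarity means $(c_r\theta_r)_r\in\operatorname{Im}\partial$.

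Write $\theta_r=\sum_{t\le r}\phi_t$ with $\phi_t\in F_t$, and put $n_{r\to t}=c_r\phi_t$. Then

$$(\partial n)_r=(1-c_r)\phi_r-c_r(\theta_r-\phi_r)=\phi_r-c_r\theta_r .$$

So stationarity is equivalent to $\phi\in\operatorname{Im}\partial$. By (A1), this is equivalent to $\theta\in\operatorname{Im}\Phi$. ∎

### 2. Gauge transformations (Theorem 1)

(a) By induction on $a$, $F_a=\sum_{t\le a}W_t$. Choose a linear way of writing $m_{p\to a}=\sum_{t\le a}w_t$ with $w_t\in W_t$. For $t<a$, Eq. (1) shows that sending $w_t$ from $p$ to $a$ has the same effect as sending $w_t$ from $p$ to $t$ and $-w_t$ from $a$ to $t$. This converts any messages into reduced fields, linearly and locally.

(b) In $(\partial u)_r$, the first sum lies in $W_r$ and the second lies in $F_r^-$. Hence $\partial u=0$ exactly when both sums vanish for every $r$. This is (2).

(c) The surjection $\bigoplus_{a\le p}W_a\to F_p$ has kernel $K_p$, because $W_p\cap F_p^-=0$. If all $K_p$ vanish, these maps are isomorphisms. The $W_a$ component of $(\partial u)_p$ is then $-u_{p\to a}$ for $a<p$, and (A1) gives (3).

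Suppose finally that each variable has a safe value, called $0$. For nonzero $\omega\in\Omega_r$ put

$$\chi_\omega(x)=\prod_{i:\,\omega_i\ne0}[x_i=\omega_i].$$

Together with the constant function, these form a basis of the functions on $\Omega_r$. Indeed, their matrix of values is unitriangular when configurations are ordered by the size of their support.

For $t\le r$, padding with zeros identifies $\Omega_t$ with the elements of $\Omega_r$ supported in $t$. So $\dim W_a$ counts the nonzero $\omega\in\Omega_a$ for which $a$ is the smallest region containing the support. Thus $\sum_{a\le p}\dim W_a=\dim F_p$, and $K_p=0$. ∎

## Appendix B: Maximal messages and the Möbius function

We use the expansion familiar from determinants on semilattices [16]. For $p>a$ and any region $r$,

$$[p\cap r=a]=\sum_{a\le t\le p}\mu(a,t)\,[t\le r]=\sum_{a<t\le p}\mu(a,t)\big([t\le r]-[a\le r]\big).\tag{B1}$$

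The first equality is the definition of $\mu$, applied to the interval from $a$ to $p\cap r$. Both sides vanish if $a\not\le r$. The second equality uses $\sum_{a\le t\le p}\mu(a,t)=0$.

**Proof of Theorem 2.** (a) Index matrices by the regions strictly above $a$. Let $Z_{t,r}=[t\le r]$, which is unitriangular, and let $\mathbf 1$ be the all-ones vector. Then (B1) reads

$$G_a=Z^T\operatorname{diag}\big(\mu(a,t)\big)\,\big(Z-\mathbf 1\mathbf 1^T\big)\operatorname{diag}(c_r).$$

The counting numbers satisfy $Zc=\mathbf 1$. Hence

$$\det\big(Z-\mathbf 1\mathbf 1^T\big)=1-\mathbf 1^TZ^{-1}\mathbf 1=1-\sum_{r>a}c_r=c_a,$$

and the formula follows.

(b) Comparing (B1) with (1), the 4M fields give the same beliefs as the reduced fields

$$u_{t\to a}=-\mu(a,t)\sum_{p\ge t}U_{p\to a}.\tag{B2}$$

This is an invertible triangular map followed by a diagonal one. The reduced fields are gauge free, so the gauge transformations of 4M-CVM form the kernel of (B2), which has the stated dimension. Each $W_a$ is nonzero, since it contains $s_a$.

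(c) Take one interaction, on the variables of $t$, with Boltzmann weight $3+s_a+s_t$. The exact marginals are

$$b_r\propto3+[a\le r]\,s_a+[t\le r]\,s_t .$$

So $\theta_r$ is constant unless $a\le r$ and $t\not\le r$. In that case it equals $\log(3+s_a)$, which is $\tfrac12(\log2)\,s_a$ up to a constant.

These beliefs are produced by the single reduced field $u_{t\to a}=\tfrac12(\log2)\,s_a$. They are consistent, hence stationary. No other reduced fields produce them, while (B2) forces $u_{t\to a}=0$. ∎

## Appendix C: Consistency and convergence of the update

### 1. Fixed points (Theorem 3, first claim)

Fix $a$ and put $\xi_t=\pi_a\log b_{t\to a}$ for $t\ge a$. By Möbius inversion, the increments in (4) vanish for all $p>a$ exactly when $\xi_t=\xi_a$ for all $t\ge a$. Consistent beliefs therefore give a fixed point.

Conversely, take a fixed point and argue by induction from the smallest regions. Suppose that all marginals on the regions strictly inside $a$ agree. Then $b_{t\to a}-b_a$ annihilates $F_a^-$. The equality $\xi_t=\xi_a$ says that $\log b_{t\to a}-\log b_a\in F_a^-$. Hence

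$$\sum_{x_a}(b_{t\to a}-b_a)(\log b_{t\to a}-\log b_a)=0 .$$

Each term is nonnegative, so $b_{t\to a}=b_a$.

### 2. Convergence (Theorem 3, second claim)

Let $\langle\cdot\rangle_a$ be the uniform average over the variables outside $a$. If $w\in W_s$ and $s\ne a$, then $\pi_a\langle w\rangle_a=0$. For $s>a$ this is orthogonality. Otherwise the average depends only on $s\cap a$, and so lies in $F_a^-$.

Thus $\pi_a\langle\cdot\rangle_a$ extracts the $W_a$ component. Put $h_t=-\beta E_t+(\Phi u)_t$. By (3), the update is the map

$$T(u)_{p\to a}=\sum_{a\le t\le p}\mu(t,p)\,\pi_a\Big(\log\langle e^{h_t}\rangle_a-\langle(\Phi u)_t\rangle_a\Big).$$

In particular $\|T(0)\|\le M\epsilon$.

Differentiate in a direction $v$, and set $k=(\Phi v)_t$. The derivative of the bracket is

$$\frac{\langle k\,e^{h_t}\rangle_a}{\langle e^{h_t}\rangle_a}-\langle k\rangle_a=\int_0^1\operatorname{Cov}_\lambda(h_t,k\mid x_a)\,d\lambda,$$

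where the covariance is taken with weight $e^{\lambda h_t}$. Each covariance is at most $\|h_t\|\,\|k\|/4$ in absolute value. The derivative therefore has norm at most $\|h_t\|\,\|k\|/2$.

On the ball $\|u\|\le2M\epsilon$ we have $\|h_t\|\le3M^2\epsilon$. Also $\|k\|\le M\|v\|$. The Lipschitz constant of $T$ on this ball is at most $\tfrac32M^4\epsilon\le\tfrac12$. So $T$ maps the ball into itself and is a contraction there. ∎

## Appendix D: Local gauge fixings can be made linear

Given a gauge fixing $\Gamma$ of range $\ell$, put

$$\Pi(u)=u-\Gamma(u)+\Gamma(0).\tag{D1}$$

This map has range $\ell$, takes values in $\mathcal G$, and is the identity on $\mathcal G$. Consequently, if $u$ agrees with some $g\in\mathcal G$ on the ball of radius $\ell$ around $y$, then $\Pi(u)(y)=u(y)$.

Let $g\in\mathcal G$, and let $g1_Q$ be its restriction to a cube $Q$. Comparing $g1_Q$ with $g$ and with $0$ gives the following.

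**Lemma 2 (Cutting).** *The difference $\Pi(g1_Q)-g1_Q$ vanishes at $y$ unless the ball of radius $\ell$ around $y$ meets $Q$, the complement of $Q$, and the support of $g$.*

### 1. Linearization (Theorem 4)

We cut along $d+1$ shifted grids, a device from dimension theory [17]. Put $s=2(d+1)\ell$ and $N=(d+1)s$. For $j=0,\dots,d$, the walls

$$\Sigma_j=\{y\in\mathbb R^d:\ y_i\equiv js-\tfrac12\pmod N\ \text{ for some }i\}$$

divide $\mathbb Z^d$ into cubes of side $N$. Define $Y_0=\mathbb Z^d$ and

$$Y_j=\{y\in\mathbb Z^d:\ \operatorname{dist}(y,\Sigma_k)<j\ell\ \text{ for all }k<j\}.$$

The set $Y_{d+1}$ is empty. A point in it would be closer than $s/2$ to all $d+1$ systems of walls. One of its $d$ coordinates would then be closer than $s/2$ to two different systems, but these are at least $s$ apart along each axis.

Let $\mathcal G_j$ be the space of gauge transformations supported in $Y_j$. If $g\in\mathcal G_j$ and $Q$ is a cube of grid $j$, Lemma 2 shows that $\Pi(g1_Q)-g1_Q$ is supported in $Y_{j+1}$.

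For each such cube, choose a basis of the finite dimensional space $\{g1_Q:g\in\mathcal G_j\}$. Complete it to a basis of all configurations supported in $Q$. Let $e_Q$ be the linear map that agrees with $\Pi$ on the first group of basis vectors and vanishes on the others. Set

$$\Pi_ju=\sum_Qe_Q(u1_Q).$$

Each term is a gauge transformation supported within distance $\ell$ of $Q$. The sum is therefore locally finite, and $\Pi_j$ is a linear map into $\mathcal G$ of range at most $N+\ell$.

For $g\in\mathcal G_j$, linearity shows that each $e_Q(g1_Q)-g1_Q$ is supported in $Y_{j+1}$. Summing over $Q$ gives $(1-\Pi_j)\mathcal G_j\subseteq\mathcal G_{j+1}$. Hence

$$\Gamma'=(1-\Pi_d)\cdots(1-\Pi_0)$$

maps $\mathcal G=\mathcal G_0$ into $\mathcal G_{d+1}=0$. It changes every $u$ by an element of $\mathcal G$, so it is a linear gauge fixing. Its range is at most $(d+1)(N+\ell)\le3(d+1)^3\ell$. ∎

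### 2. The rank criterion (Theorem 5)

Let $\nu(z)$ be the dimension of the space of complex gauge transformations of the form $z^yg(0)$. By Theorem 1(b), it is the nullity of $C(z)$. It is also the nullity of the Bloch matrix $\Phi(z)$ of $\Phi$ acting on reduced fields.

**(i) ⇒ (ii).** The spaces $\mathcal G_j$ above are now $N\mathbb Z^d$-invariant. Choose $e_Q$ for one cube of each grid and translate it. Then $\Gamma'$ is an $N\mathbb Z^d$-periodic linear projection of finite range, with kernel $\mathcal G$.

For $\zeta\in(\mathbb C^*)^d$, let $V_\zeta$ be the space of complex configurations with $u(y+Ny')=\zeta^{y'}u(y)$. Identify each of them with its values on one cube. On $V_\zeta$, the map $\Gamma'$ is an idempotent matrix that depends continuously on $\zeta$. Its rank equals its trace, and so is constant on the connected set $(\mathbb C^*)^d$.

The unit translations are simultaneously diagonalizable on $V_\zeta$, and they preserve $\mathcal G$. The nullity of $\Gamma'$ on $V_\zeta$ is therefore

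$$\sum_{z:\ z_i^N=\zeta_i}\nu(z),$$

and this sum does not depend on $\zeta$.

The function $\nu$ takes its minimum $\nu_0$ outside a proper algebraic subset. For generic $\zeta$ the sum is thus $N^d\nu_0$. It then has this value for every $\zeta$, which forces $\nu(z)=\nu_0$ everywhere.

**(ii) ⇒ (iii).** Regard $\Phi$ as a matrix over $\Lambda=\mathbb R[z_1^{\pm1},\dots,z_d^{\pm1}]$. It has the same rank $k$ at every point of $(\mathbb C^*)^d$. Its minors of order $k+1$ therefore vanish, and its minors of order $k$ have no common zero. By the Nullstellensatz, after taking real parts of the coefficients, the latter generate $\Lambda$.

We use two published results:

- If the minors of order $k+1$ of a matrix vanish and those of order $k$ generate the ring, then its cokernel is projective [18].
- Finitely generated projective modules over a Laurent polynomial ring over a field are free. This is Swan's extension [19] of the Quillen–Suslin theorem.

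By the first result, $\operatorname{Im}\Phi$ is a direct summand of a free module. By the second, it is itself free. Choose a matrix $A$ over $\Lambda$ such that the columns of $\Phi A$ form a basis of $\operatorname{Im}\Phi$. Let $S$ be a projection onto $\operatorname{Im}\Phi$, followed by taking coordinates in this basis.

Then $S\Phi A=1$ and $\Phi AS\Phi=\Phi$. Matrices over $\Lambda$ are exactly the translation-invariant linear maps of finite range.

**(iii) ⇒ (i).** The map $\Gamma=AS\Phi$ has finite range, vanishes on $\mathcal G$, and satisfies $\Phi\Gamma=\Phi$. ∎

## Appendix E: Height functions obstruct local gauge fixing

### 1. Conservation laws (Theorem 6, first claims)

Every allowed pair $(\sigma,\tau)$ extends to the plaquette configuration $(\sigma,\tau,\sigma,\tau)$, so no pruning is needed.

Suppose that $k(\sigma)+k'(\tau)$ is constant on adjacent pairs. Then $k$ and $k'$ are constant along walks of even length, and hence constant. So $K_L=0$.

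Label the values around a plaquette $\sigma,\tau,\sigma',\tau'$, with $\sigma,\sigma'$ on the even sites. Absorbing the site terms and the constant into the link terms, a conservation law reads

$$J(\sigma,\tau,\sigma',\tau'):=f_1(\sigma,\tau)+f_2(\sigma',\tau)+f_3(\sigma',\tau')+f_4(\sigma,\tau')=0 .$$

If $(\sigma,\tau,\sigma',\tau')$ is allowed, so are all four arguments in

$$J(\sigma,\tau,\sigma',\tau')-J(\sigma',\tau,\sigma',\tau')+J(\sigma',\tau',\sigma',\tau')-J(\sigma,\tau',\sigma',\tau')=0 .$$

The terms $f_2,f_3,f_4$ cancel, and what remains is (5) for $f_1$. So $f_1$ is closed.

Setting $\sigma'=\sigma$ in $J=0$ shows that $f_1+f_2$ and $f_3+f_4$ depend only on their first argument. Setting $\tau'=\tau$ shows that $f_2+f_3$ depends only on its second. The trivial functions form $F_L^-$. The four link components of the conservation law are therefore $(f,-f,f,-f)$, with $f\in W_L$ closed.

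By (5), these components already sum to zero. The four site components must then sum to a constant. Put $\tau'=\tau$, keep $\sigma'$ fixed, and vary $\sigma$ among the neighbors of $\tau$. The site component at $\sigma$ is then seen to be constant along even walks, so it vanishes in $F_i$. The other three vanish by symmetry.

Conversely, every closed $f\in W_L$ gives a conservation law. Hence $K_P\cong\mathbb R^\kappa$.

Orient each link from its even to its odd site. The signs $(+,-,+,-)$ are then the incidence numbers of the oriented plaquette, so $C$ is the boundary operator. Theorem 1(b) identifies $\mathcal G$ with the 2-cycles, and Theorem 1(c) settles the case $\kappa=0$.

### 2. Lower bounds on the range (Theorem 6(a)–(c))

Let $g$ be a 2-cycle that is finitely supported or lives on a torus. Write $g_{12}(y)$ for its coefficient on the plaquette at $y$ spanned by directions 1 and 2, and define its shadow

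$$\bar g(y_1,y_2)=\sum_{y_3,\dots,y_d}g_{12}(y).$$

Sum the cycle condition over the links of direction 1 with given $y_1,y_2$. The plaquettes spanned by directions 1 and $j\ge3$ telescope, leaving $\bar g(y_1,y_2)=\bar g(y_1,y_2-1)$. The same argument applies to direction 2. So the shadow is constant, and it is zero for a finitely supported cycle.

Fix $\lambda\ne0$ in $\mathbb R^\kappa$. Suppose that a gauge fixing of range $\ell$ exists, and define $\Pi$ by (D1).

(b) Let $g$ equal $\lambda$ on the plaquettes of the plane $y_3=\dots=y_d=0$, and zero elsewhere. This is a cycle with shadow $\lambda$. Pass from $0$ to $g$ by switching on one lattice point at a time. Each step changes the value of $\Pi$ by a cycle supported in a ball of radius $\ell$.

If $\ell<n$, such a ball misses some value of $y_1$, so the shadow of each of these cycles is zero. Their sum is $\Pi(g)-\Pi(0)=g$, a contradiction.

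(a) and (c). In case (a) choose any $n>2\ell$. In case (c) suppose that $n>2\ell$. Let $D$ equal $\lambda$ on the plaquettes of the flat square $[-n,n]^2\times\{0\}$, and zero elsewhere.

Within distance $2\ell$ of the origin, $D$ agrees with a cycle. In case (a) this cycle is the infinite plane. In case (c) it is the suitably oriented surface of the three-dimensional block $[-n,n]^2\times[0,n]$.

Consider a point $y=(0,0,y_3,\dots,y_d)$. If $|y|\le\ell$, then $D$ agrees with that cycle on the ball of radius $\ell$ around $y$. If $|y|>\ell$, then $D$ vanishes on this ball. In both cases $\Pi(D)(y)=D(y)$.

So $\Pi(D)$ is a finitely supported cycle whose shadow at the origin is $\lambda\ne0$. This is impossible. ∎
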